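\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title[Higher Virasoro fusion rules]{Higher fusion rules and Calabi--Yau duality for Virasoro tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 17B68, 17B69, 17B56, 18M15}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
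\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tens}{\boxtimes}
\newcommand{\ee}{\mathsf{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\numberwithin{equation}{section}

\begin{abstract}
Let $\cO_c$ be the braided tensor category of $C_1$-cofinite Virasoro modules of central charge $c$. For $c=13-6p-6p^{-1}$ with $p>1$ an integer, McRae and Yang proved that $\cO_c$ is rigid, constructed projective covers in a subcategory, and decomposed all tensor products of irreducible modules. We extend their theorem to all homological degrees. We show that the homology of the Lie algebra of vector fields on a punctured sphere, with coefficients in modules from $\cO_c$, is dual to the Ext groups of the fusion product, and we give a closed formula for the resulting higher fusion rules. We also prove that $\cO_c$ is $3$-Calabi--Yau and has the same Ext groups as the category of all weak modules, and we find the minimal projective resolutions of the irreducible modules in the completion of $\cO_c$. Finally, we treat every central charge: the identification of homology with Ext groups holds for all modules exactly when the universal Virasoro vertex operator algebra is simple, and otherwise it holds with a derived fusion product.
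\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fusion of modules for the Virasoro algebra $\cV ir$ is governed by vector fields on the Riemann sphere. When modules of one central charge are attached to finitely many points, the Lie algebra $\fg$ of rational vector fields with poles at those points acts on their vector space tensor product. For three points, the coinvariants are dual to a space of intertwining operators, so fusion rules are dimensions of zeroth homology groups of $\fg$. The homology of such Lie algebras was considered by Feigin and Fuchs in connection with minimal models \cite{FF1}, and it is a basic example of chiral homology \cite{BD}. It is natural to ask whether the tensor category of Virasoro modules determines this homology in all degrees.

Write $c=13-6t-6t^{-1}$, let $V_c$ be the universal Virasoro vertex operator algebra, and let $\cO_c$ be the category of its $C_1$-cofinite grading-restricted generalized modules. By \cite{CJORY}, $\cO_c$ has the braided tensor category structure of \cite{HLZ}. The following is known about this structure:
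\begin{enumerate}
\item For $t\notin\QQ$, the category $\cO_c$ is rigid and semisimple \cite{CJORY}.
\item For $t=p>1$ an integer, McRae and Yang \cite[Theorem 1.1]{MY1} proved that $\cO_c$ is rigid and that its irreducible modules $\cL_{r,s}$ have projective covers $\cP_{r,s}$ in a tensor subcategory $\cO_c^0$, and they decomposed $\cL_{r,s}\tens\cL_{r',s'}$. Gannon and Negron then identified $\cO_c^0$ with a quantum group category \cite{GN}.
\item Rigidity was proved for $c=25$ in \cite{MY2}, and recently by McRae whenever $V_c$ is simple \cite{McR}. It fails at the remaining central charges $c_{p,q}$, where $t=p/q$ with $p,q\geq2$ coprime \cite{MS}.
\end{enumerate}
These results concern the homology of $\fg$ only in degree $0$.

In this work, we treat all degrees. For modules $X_1,\ldots,X_n$ at finite points and a module $W$ whose contragredient $W'$ is placed at $\infty$, we call
\[
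\cI^k(X_1,\ldots,X_n;W)=H_k(\fg;X_1\otimes\cdots\otimes X_n\otimes W')^*
\]
the space of \emph{intertwining maps of degree $k$}. We write $\Ext^k$ for extensions in the category of all weak $V_c$-modules. To state the results, we put the tensor product formula of \cite{MY1} in the form
\begin{equation}\label{eqn:MY}
\cL_{r,s}\tens\cL_{r',s'}\cong\bigoplus_{j\geq1}\bigoplus_{\ell=1}^p N_{r,r'}^j\left(A_{s,s'}^\ell\cdot\cL_{j,\ell}\oplus B_{s,s'}^\ell\cdot\cP_{j,\ell}\right).
\end{equation}
Each coefficient is $0$ or $1$. It is $1$ exactly when its three indices have odd sum and, respectively,
\[
|r-r'|<j<r+r',\qquad |s-s'|<\ell<\min(s+s',2p-s-s'),\qquad 2p-s-s'<\ell\leq p.
\]
The three parts of our main theorem extend the three parts of \cite[Theorem 1.1]{MY1}.

\begin{thm}\label{thm:main}
Let $c=13-6p-6p^{-1}$ for an integer $p>1$. Then:
\begin{enumerate}
\item For $M,W$ in $\cO_c$ and all $k$, we have $\Ext^k_{\cO_c}(M,W)\cong\Ext^k(M,W)$. The category $\cO_c$ is $3$-Calabi--Yau: the Yoneda product followed by the categorical trace is a perfect pairing
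\[
\Ext^{3-k}(W,M)\times\Ext^k(M,W)\longrightarrow\Ext^3(V_c,V_c)\cong\CC.
\]

\item Let $\widehat\cP_{r,s}$ be the projective cover of $\cL_{r,s}$ in the category of pro-objects of $\cO_c$, and set $\cQ^{d}_{r,s}=\bigoplus_j N^j_{r,d}\cdot\widehat\cP_{j,s}$. The minimal projective resolutions of $\cL_{r,s}$ for $s<p$, and of $\cP_{r,s}$ for $s\leq p$ (including $\cP_{r,p}=\cL_{r,p}$), are
\begin{gather*}
0\to\widehat\cP_{r,s}\to\cQ^2_{r,p-s}\to\cQ^2_{r,p-s}\to\widehat\cP_{r,s}\to\cL_{r,s}\to0,\\
0\to\widehat\cP_{r,s}\to\cQ^3_{r,s}\to\cQ^3_{r,s}\to\widehat\cP_{r,s}\to\cP_{r,s}\to0.
\end{gather*}

\item For $X_1,\ldots,X_n$ in $\cO_c$, any grading-restricted generalized module $W$, and all $k\geq0$, there is a natural isomorphism
\begin{equation}\label{eqn:main}
\cI^k(X_1,\ldots,X_n;W)\cong\Ext^k(X_1\tens\cdots\tens X_n,W).
\end{equation}
The higher fusion rules of the irreducible modules are
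\[
\dim\cI^k(\cL_{r,s},\cL_{r',s'};\cL_{r'',s''})=
\begin{cases}
\big(A^{s''}_{s,s'}+B^{s''}_{s,s'}\big)\,\mu_1&\text{if }k=0,3,\\
A^{p-s''}_{s,s'}\mu_2+B^{s''}_{s,s'}\,\mu_3&\text{if }k=1,2,\\
0&\text{if }k>3,
\end{cases}
\]
where $\mu_d$ is the multiplicity of the $d$-dimensional irreducible $\mathfrak{sl}_2$-module in the tensor product of those of dimensions $r$, $r'$, and $r''$.
\end{enumerate}
\end{thm}

We also determine the exact range of central charges in which \eqref{eqn:main} holds, and what replaces it outside that range.

\begin{thm}\label{thm:all_c}
Let $c=13-6t-6t^{-1}$ be any central charge.
\begin{enumerate}
\item The isomorphism \eqref{eqn:main} holds for all $n$, $k$, $X_i$, and $W$ if and only if $V_c$ is simple.
\item If $V_c$ is not simple, then each $X_i$ has a resolution $K_i^\bullet$ in $\cO_c$ by modules that are free over the algebra generated by the $L_{-j}$, $j\geq2$. For $W$ in $\cO_c$, the space $\cI^k(X_1,\ldots,X_n;W)$ is the $k$th hyper-Ext group from $K_1^\bullet\tens\cdots\tens K_n^\bullet$ to $W$.
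\item If $t=\pm p/q$ with $p,q\geq2$ coprime, then modules in $\cO_c$ admit non-zero intertwining maps of arbitrarily large degree. For all other $t$, they admit none of degree greater than $3$.
\end{enumerate}
\end{thm}

Ext groups in a modular tensor category have been proposed as derived spaces of conformal blocks \cite{LMSS}. Theorem \ref{thm:main} shows that for $\cO_c$ the analogous groups agree with the geometric derived conformal blocks in genus $0$. Here $\cO_c$ cannot be replaced by $\cO_c^0$: the module $\cL_{1,p}$ is projective in $\cO_c^0$, but $\cI^3(\cL_{1,p};\cL_{1,p})\neq0$. For earlier computations of Virasoro extensions, see \cite{BNW}, which treats modules with diagonalizable $L_0$, and \cite{GK}, which treats self-extensions of irreducible modules. For low-degree chiral homology in genus $1$, see \cite{EH}.

We begin in Section \ref{sec:ext} by constructing a class of cofree modules, on which higher Ext groups vanish. For $t\in\QQ_{>0}$, they show that the inclusion of $\cO_c$ into weak modules preserves Ext groups. In Section \ref{sec:comparison}, we prove \eqref{eqn:main} by showing that higher intertwining maps into cofree modules vanish too. The key step is that when the $X_i$ are free in the sense of Theorem \ref{thm:all_c}(2), their vector space tensor product is free over a subalgebra of $\fg$. This reduces the problem to a finite-dimensional solvable Lie algebra. The degree-$0$ part of the argument uses completions at $\infty$ as in Kazhdan--Lusztig \cite{KL}, and the ranks that occur are the dimensions of Nahm's special subspaces \cite{Na}.

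Section \ref{sec:duality} proves the duality, and Section \ref{sec:formulas} computes the resolutions and the higher fusion rules. These two sections use the rigidity and tensor product formulas of \cite{MY1}, which we do not reprove. We use \cite{McR} only when $t=-p/q$ with $p,q\geq2$. One question remains open here: $\Ext_{\cO_c}$ agrees with $\Ext$ for $t\in\QQ_{>0}$ and differs from it for $t\notin\QQ$, but we do not decide this for $t\in\QQ_{<0}$.

\section{Preliminaries}

This section fixes notation, states the results we cite, and defines higher intertwining maps.

\subsection{The Virasoro algebra}

The Virasoro algebra has relations
\[
[L_m,L_n]=(m-n)L_{m+n}+\frac{m^3-m}{12}\delta_{m+n,0}\mathbf{c},
\]
and $\mathbf c$ always acts by the scalar $c$. We use the subalgebras
\[
\fp=\bigoplus_{j\geq0}\CC L_j,\qquad \fp_+=\bigoplus_{j\geq1}\CC L_j,\qquad \fq_m=\bigoplus_{j\geq m}\CC L_{-j},\qquad \fq=\fq_0,\qquad \fn=\fq_2,
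\]
and the finite-dimensional solvable quotients $\fb_m=\fq/\fq_m$.

A \emph{weak module} is a $\cV ir$-module in which every vector is killed by $L_j$ for all large $j$. Weak modules form a Grothendieck category, in which we take $\Hom$ and $\Ext$ unless a subscript says otherwise. We set
\[
\ee(M,W)=\sum_{k\geq0}\dim\Ext^k(M,W)\,u^k.
\]
By a \emph{module}, we mean a grading-restricted generalized $V_c$-module $W=\bigoplus_hW_{[h]}$. Thus the generalized $L_0$-eigenspaces $W_{[h]}$ are finite dimensional, and the weights in each coset of $\ZZ$ are bounded below. We write $W'$ for the contragredient and $\overline W=\prod_hW_{[h]}=(W')^*$.

Let $\cV_h$ be the Verma module generated by a vector $v_h$ of weight $h$, and let $\cL_h$ be its irreducible quotient, which is self-contragredient. Let $H_c$ be the set of weights
\[
h_{r,s}=\frac{(tr-s)^2-(t-1)^2}{4t},\qquad r,s\geq1.
\]
We abbreviate a subscript $h_{r,s}$ to $r,s$. We need the following parts of the Feigin--Fuchs structure theory \cite{FF2}; see \cite[Chapters 5 and 6]{IK}.
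\begin{enumerate}
\item[(V1)] $\cV_h$ is reducible if and only if $h\in H_c$. Each submodule of $\cV_h$ is a sum of at most two Verma submodules. Modulo $\fn\cV_h$, a singular vector of weight $h+d$ is a non-zero multiple of $L_{-1}^dv_h$.
\item[(V2)] If $t\in\QQ_{>0}$ and $h\in H_c$, then $\cV_h$ has Verma submodules of infinitely many different lowest weights, and all its Verma submodules are reducible.
\item[(V3)] Suppose $t$ is not of the form $\pm p/q$ with $p,q\geq2$ coprime. For $h\in H_c$, the maximal proper submodule of $\cV_h$ is a Verma module $\cV_{h^+}$. If $t=p>1$ is an integer, then each element of $H_c$ equals $h_{r,s}$ for unique $r\geq1$ and $1\leq s\leq p$. In this case $h_{r,s}^+=h_{r+1,p-s}$ for $s<p$, and $h_{r,p}^+=h_{r+2,p}$.
\item[(V4)] Suppose $t=\pm p/q$ with $p,q\geq2$ coprime. Irreducible modules have resolutions by finite direct sums of Verma modules in which no lowest weight is repeated. If $t>0$, every term in the resolution of $\cL_0$ is a non-zero sum of reducible Verma modules. If $t<0$, then for each $j\geq2$ there is $h\in H_c$ such that the resolution of $\cL_h$ has $\cV_1$ as its $j$th term and $\cV_0$ as a summand of its $(j-1)$st term.
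\end{enumerate}
The algebra $V_c=\cV_0/\cV_1$ is simple unless $c=c_{p,q}$. In that case it is a non-split extension of $\cL_0$ by an irreducible ideal. By \cite{CJORY}, $\cO_c$ consists of the finite-length modules whose composition factors are among the $\cL_h$, $h\in H_c$.

For a finite-dimensional $\fp$-module $F$, let $\Delta(F)$ be the induced $\cV ir$-module. It has a finite filtration with Verma module factors, and every finitely generated module is a quotient of some $\Delta(F)$. By (V1), the finitely generated modules therefore form an abelian category $\cN_c$ of Noetherian objects, each of which has a resolution by modules $\Delta(F)$. Their contragredients form an abelian category $\cN_c'$ of Artinian objects. Both categories contain $\cO_c$.

We shall use the following results of McRae and Yang.

\begin{thm}[{\cite[Theorem 1.1, Sections 4.2 and 5, Theorem 6.2]{MY1}}]\label{thm:MY}
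Let $t=p>1$ be an integer.
\begin{enumerate}
\item $\cO_c$ is a ribbon category whose duals are contragredients.
\item The module $\cP_{r,s}$ has head $\cL_{r,s}$, and $\cP_{r,p}=\cL_{r,p}$. For $s<p$, its composition factors are $\cL_{r,s}$ (twice), $\cL_{r+1,p-s}$, and, if $r>1$, $\cL_{r-1,p-s}$. There is a non-split exact sequence $0\to V_c\to\cP_{1,1}\to\cV_{1,1}/\cV_{3,1}\to0$.
\item Formula \eqref{eqn:MY} holds, and $\cP_{r,s}\tens\cL_{r',s'}$ is a finite direct sum of modules $\cP_{j,\ell}$.
\end{enumerate}
\end{thm}

\subsection{Higher intertwining maps}\label{subsec:higher}

Fix $n\geq1$ and distinct $z_1,\ldots,z_n\in\CC$; after a translation, we take $z_n=0$. Let
\[
\fg=\CC\big[x,(x-z_1)^{-1},\ldots,(x-z_n)^{-1}\big],\qquad [f,g]=f'g-fg'.
\]
Let $X_1,\ldots,X_n,W$ be modules, and set $X=X_1\otimes\cdots\otimes X_n$. If $f\in\fg$ has the expansion $\sum_jf_j(x-z_i)^{j+1}$ at $z_i$, let $T_i(f)=\sum_jf_jL_j$ act on the $i$th factor of $X$. In the same way, the expansion of $f$ at $\infty$ in powers of $x$ defines an operator $T_\infty(f)$ on $\overline W$. By the residue theorem, $\sum_iT_i$ and $T_\infty$ are projective actions with the same cocycle $\frac c{12}\sum_i\mathrm{Res}_{z_i}f'''g$. Hence
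\[
f\cdot\Phi=T_\infty(f)\circ\Phi-\Phi\circ\textstyle\sum_iT_i(f)
\]
is an action of $\fg$ on $\Hom_\CC(X,\overline W)=(X\otimes W')^*$.

\begin{defi}
The space of \emph{intertwining maps of degree $k$} is the Lie algebra cohomology
\[
\cI^k(X;W)=\cI^k(X_1,\ldots,X_n;W)=H^k\big(\fg;\Hom_\CC(X,\overline W)\big)=H_k(\fg;X\otimes W')^*.
\]
\end{defi}

The Chevalley--Eilenberg complex $C^\bullet(X;W)$ that computes these spaces is exact in each of the $n+1$ modules. So there are long exact sequences in each variable.

Now let the $X_i$ lie in $\cO_c$, and set $Y=X_1\tens(X_2\tens(\cdots\tens X_n))$. The product of tensor product intertwining operators
\[
\Phi_\tens(w_1\otimes\cdots\otimes w_n)=\cY_\tens(w_1,z_1)\cdots\cY_\tens(w_{n-1},z_{n-1})w_n\in\overline Y
\]
converges for $|z_1|>\cdots>|z_{n-1}|>0$, and it continues analytically along any path of configurations \cite{Hu}, \cite[Parts VII and VIII]{HLZ}, \cite{CJORY}. We fix one path to our configuration. The Jacobi identity gives $\Phi_\tens\in\cI^0(X;Y)$.

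The homogeneous components of the values of $\Phi_\tens$ span $Y$. In the domain of convergence this follows from the surjectivity of the operators $\cY_\tens$. It persists elsewhere by the $L_{-1}$-derivative property: an element of $Y'$ that kills all values at one configuration kills all their derivatives in the $z_i$. Thus composition with $\Phi_\tens$ is an injection
\begin{equation}\label{eqn:deg0}
\Hom(Y,W)\longrightarrow\cI^0(X;W),
\end{equation}
natural in all the modules.

For $n=2$, the map \eqref{eqn:deg0} is bijective. Indeed, $\fg$-invariance is the Jacobi identity for the conformal vector, which generates $V_c$, so $\cI^0(X;W)$ is the space of $P(z_1)$-intertwining maps of \cite[Part III]{HLZ}. The image of such a map is $C_1$-cofinite by \cite[Key Theorem]{Miy}, so the universal property of $X_1\tens X_2$ applies.

\subsection{Effaceable functors}

A cohomological $\delta$-functor $(T^k)_{k\geq0}$ from an essentially small abelian category $\cA$ to vector spaces is \emph{effaceable} if every element of $T^k(W)$, $k>0$, is sent to $0$ by some monomorphism out of $W$. The Yoneda functors $\Ext^k_\cA(M,\bullet)$ are an example. The following is standard \cite{Bu}.

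\begin{lem}\label{lem:efface}
If $T$ and $\widetilde T$ are effaceable, then any isomorphism $T^0\to\widetilde T^0$ extends to a unique morphism of $\delta$-functors, and this morphism is an isomorphism.
\end{lem}
\begin{proof}
Extend $T$ to a $\delta$-functor on $\Ind(\cA)$ by direct limits. A map from an object of $\cA$ to an injective object extends along every monomorphism, so $T^k$ vanishes on injectives for $k>0$. Thus the $T^k$ are the right derived functors of $T^0$, and the same holds for $\widetilde T$.
\end{proof}

\section{First results on Virasoro extensions}\label{sec:ext}

In this section, we construct modules on which higher Ext groups vanish. We first allow any central charge and then specialize to $t\in\QQ_{>0}$.

\subsection{Results at general central charge}

Call a $\fq$-module \emph{smooth} if each vector is killed by some $\fq_m$. Locally finite modules are smooth, because $L_{-j}$ shifts generalized $L_0$-eigenvalues by $j$. The next lemma rests on a special case of a theorem of Donkin on solvable Lie algebras \cite{Do}, whose proof we include. It also applies to $\fp\cong\fq$.

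\begin{lem}\label{lem:injective}
Let $J$ be injective in the category of locally finite $\fq$-modules. Then $J$ is injective among smooth $\fq$-modules, and the space of invariants $J^{\fq_m}$ is an injective $U(\fb_m)$-module for each $m\geq1$.
\end{lem}
\begin{proof}
We claim that a finitely generated $U(\fb_m)$-module $Z$ with a locally finite essential submodule $Z_0$ is finite dimensional. Since $U(\fb_m)$ is Noetherian, $\dim Z_0<\infty$. For $m=1$, the claim follows from the structure of finitely generated $\CC[L_0]$-modules.

For $m>1$, the element $y=L_{1-m}$ spans an ideal of $\fb_m$, so the kernels and images of its powers are submodules of $Z$. Since $y$ is nilpotent on $Z_0$, we can choose $k$ with $Z_0\subseteq\Ker y^k=\Ker y^{2k}$. Then $y^kZ\cap Z_0=0$, and so $y^kZ=0$. By induction, the $\fb_{m-1}$-module $\Ker y$ is finite dimensional. Hence $\dim Z\leq k\dim\Ker y<\infty$.

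Applying the claim to cyclic submodules shows that the injective hull of $J$ among smooth modules is locally finite. It therefore equals $J$. The same argument applies to $J^{\fq_m}$, which is injective among locally finite $\fb_m$-modules.
\end{proof}

For a finite-dimensional $\fq$-module $E$, set $\nabla(E)=\Delta(E^*)'$, where $L_j$ acts on $E^*$ by the transpose of $L_{-j}$. Then $\overline{\nabla(E)}\cong\Hom_\CC(U(\fp_+),E)$ is the $\cV ir$-module coinduced from $E$. So for every module $M$,
\begin{equation}\label{eqn:nabla}
\Hom(M,\nabla(E))\cong\Hom_\fq(M,E).
\end{equation}
The functor $\nabla$ is exact. For $J$ as in Lemma \ref{lem:injective}, we call the directed union
\[
\nabla(J)=\bigcup_{E\subseteq J,\ \dim E<\infty}\nabla(E)
\]
a \emph{cofree} weak module. Every object of $\cN_c'$ embeds in some $\nabla(E)$, and every $E$ embeds in some $J$.

\begin{prop}\label{prop:ext}
Let $M$ be a finitely generated module.
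\begin{enumerate}
\item There is a natural isomorphism $\Ext^k(\Delta(F),\nabla(E))\cong\Ext^k_{\CC[L_0]}(F,E)$. In particular,
\begin{equation}\label{eqn:Verma}
\ee(\cV_a,\cV_b')=\delta_{a,b}(1+u).
\end{equation}
\item $\Ext^k(M,\bullet)$ commutes with directed unions of modules.
\item For cofree $\nabla(J)$, the functor $\Hom(\bullet,\nabla(J))$ is exact on $\cN_c$, and $\Ext^k(M,\nabla(J))=0$ for $k>0$.
\item For any module $W$, we have $\Ext^k(M,W)\cong\varprojlim\Ext^k(M,N')$, where $N$ runs over the finitely generated submodules of $W'$.
\end{enumerate}
\end{prop}
\begin{proof}
Induction from smooth $\fp$-modules to weak modules is exact and left adjoint to restriction. So if $W$ is a union of modules, Lemma \ref{lem:injective} gives
\begin{equation}\label{eqn:lf}
\Ext^k(\Delta(F),W)\cong\Ext^k_{\mathrm{lf}}(F,W),
\end{equation}
where the right side is taken among locally finite $\fp$-modules. Restriction from this category to torsion $\CC[L_0]$-modules has a right adjoint $R$. Explicitly, $R(D)$ consists of the linear maps $U(\fp_+)\to D$ that vanish in all large degrees. Thus $R$ is exact and preserves injectives. Since $\nabla(E)\cong R(E)$ as a $\fp$-module, (1) follows.

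For the other parts, choose a resolution of $M$ by modules $\Delta(F_i)$. It gives a first-quadrant spectral sequence
\begin{equation}\label{eqn:ss}
\Ext^j(\Delta(F_i),W)\Longrightarrow\Ext^{i+j}(M,W).
\end{equation}
The right side of \eqref{eqn:lf} commutes with directed unions, since $F$ is a Noetherian object in a locally Noetherian category. Together with \eqref{eqn:ss}, this proves (2).

For (3), \eqref{eqn:nabla} identifies $\Hom(M,\nabla(J))$ with the space of $\fq$-maps $M\to J$ having finite-dimensional image. Let $\phi$ be such a map defined on a submodule $M_1\subseteq M$. Let $M_{>d}$ be the sum of the weight spaces with $\mathrm{Re}\,h>d$; it is a $\fq$-submodule of finite codimension. For large $d$, the map $\phi$ kills $M_1\cap M_{>d}$, and then it extends to $M/M_{>d}$ because $J$ is injective. This proves exactness. By Lemma \ref{lem:injective}, $J$ is a divisible $\CC[L_0]$-module, so (1) and (2) give $\Ext^j(\Delta(F_i),\nabla(J))=0$ for $j>0$. Now \eqref{eqn:ss} proves (3).

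For (4), the weight spaces of $W'$ whose weights lie in $\mathrm{wt}(F_i)-\NN$ for some $i\leq k+1$ have a finite-dimensional sum. Let $N$ contain this sum, and let $Z=\Ker(W\to N')$. Repeated embedding into modules $R(D)$ gives an injective resolution of the locally finite $\fp$-module $Z$ with weights in $\mathrm{wt}(Z)+\NN$. These weights avoid those of $F_i$ for $i\leq k+1$. By \eqref{eqn:lf} and \eqref{eqn:ss}, $\Ext^k(M,Z)=\Ext^{k+1}(M,Z)=0$. Thus $\Ext^k(M,W)\to\Ext^k(M,N')$ is bijective for all large $N$.
\end{proof}

\subsection{Results at positive rational $t$}

\begin{lem}\label{lem:finite_set}
Let $t\in\QQ_{>0}$ and let $M$ lie in $\cO_c$. There is a finite set $S(M)\subseteq H_c$ such that $\Hom(\cV_b,M)=\Ext^1(\cV_b,M)=0$ for all $b\in\CC\setminus S(M)$.
\end{lem}
\begin{proof}
We may assume that $M=\cL_a=\cV_a/Z$. An extension of two modules is again a module, so by taking contragredients it is enough to consider $\Hom(M,\cV_b')$ and $\Ext^1(M,\cV_b')$. For $b\neq a$, \eqref{eqn:Verma} shows that these spaces are $0$ and $\Hom(Z,\cV_b')$, respectively. By \eqref{eqn:nabla}, the latter vanishes unless $b$ is the weight of one of the singular vectors generating $Z$. These finitely many weights lie in $H_c$ by (V2).
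\end{proof}

\begin{thm}\label{thm:full}
If $t\in\QQ_{>0}$, then $\Ext^k_{\cO_c}(M,W)\to\Ext^k(M,W)$ is an isomorphism for all $M,W$ in $\cO_c$ and all $k$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:efface}, it suffices to show that $\Ext^\bullet(M,\bullet)$ is effaceable on $\cO_c$. Embed $W$ in a cofree $\nabla(J)$. A finitely generated submodule of $\nabla(J)$ is both Noetherian and Artinian, so $\nabla(J)$ is a directed union of finite-length modules.

By Lemma \ref{lem:finite_set} and its contragredient, there are no extensions in either direction between irreducible Verma modules and objects of $\cO_c$. So each finite-length module is canonically the direct sum of an object of $\cO_c$ and a module whose composition factors are irreducible Verma modules. Hence $W$ lies in a direct summand $I$ of $\nabla(J)$ that is a directed union of objects of $\cO_c$. For $k>0$, Proposition \ref{prop:ext}(3) gives $\Ext^k(M,I)=0$. By Proposition \ref{prop:ext}(2), each class in $\Ext^k(M,W)$ then vanishes in some submodule of $I$ belonging to $\cO_c$.
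\end{proof}

\section{Higher intertwining maps and tensor products}\label{sec:comparison}

In this section, we prove \eqref{eqn:main} and the first two parts of Theorem \ref{thm:all_c}. The central charge is arbitrary until Section \ref{subsec:cpq}.

\subsection{Free modules}

\begin{defi}
A module is \emph{free} of rank $d$ if it has a $U(\fn)$-basis consisting of $d<\infty$ homogeneous vectors.
\end{defi}

Free modules are $C_1$-cofinite, so they lie in $\cO_c$. An extension of two free modules is free.

\begin{lem}\label{lem:free}
If $\cV_{h+d}$ is a proper Verma submodule of $\cV_h$, then $\cV_h/\cV_{h+d}$ is free of rank $d$. Consequently, every irreducible module in $\cO_c$ is a quotient of a free module. In the situation of {\rm(V3)}, every module in $\cO_c$ is free.
\end{lem}
\begin{proof}
The vectors $L_{-1}^jv_h$, $j\geq0$, form a $U(\fn)$-basis of $\cV_h$. Let $\chi$ generate $\cV_{h+d}$. Since $L_{-1}$ normalizes $\fn$, (V1) lets us scale $\chi$ so that $L_{-1}^j\chi\equiv L_{-1}^{j+d}v_h$ modulo $\fn\cV_h$ for all $j\geq0$. By triangularity, the $L_{-1}^jv_h$ with $j<d$, together with all the $L_{-1}^j\chi$, form another basis. The $L_{-1}^j\chi$ span $\cV_{h+d}$ over $U(\fn)$, which proves the first assertion. The others follow from (V1) and (V3).
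\end{proof}

For $m\geq-1$, let $\fg_m\subseteq\fg$ be the subalgebra of functions that are $O(x^{1-m})$ at $\infty$. The cocycle vanishes on $\fg_{-1}$, so $X$ is a $\fg_{-1}$-module. For $m\geq1$, $\fg_m$ is an ideal of $\fg_0$, and expansion at $\infty$ identifies $\fg_0/\fg_m$ with $\fb_m$. In this way, every finite-dimensional $\fq$-module is a $\fg_0$-module.

\begin{lem}\label{lem:global_free}
If each $X_i$ is free of rank $d_i$, then $X$ is a free $U(\fg_2)$-module of rank $d_1\cdots d_n$.
\end{lem}
\begin{proof}
By partial fractions, $\fg_2$ has the basis $f_{i,j}=(x-z_i)^{1-j}$, where $1\leq i\leq n$ and $j\geq2$. The function $f_{i,j}$ acts on $X_i$ by $L_{-j}$. It is regular at the other points, so on the other factors it raises conformal weight by at most $1<j$.

Apply the ordered monomials in the $f_{i,j}$ to the tensor products of basis vectors of the $X_i$. The components of highest total weight are obtained by replacing each $f_{i,j}$ with $L_{-j}$ acting on $X_i$, and these components form a basis of $X$. Since weights are bounded below, the original vectors form a basis too.
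\end{proof}

\begin{lem}\label{lem:Shapiro}
There is a natural isomorphism $\cI^k(X;\nabla(E))\cong\Ext^k_{U(\fg_0)}(X,E)$.
\end{lem}
\begin{proof}
The subalgebra $\fg_0$ has the complement $x^2\CC[x]$, which $T_\infty$ identifies with $\fp_+$. So $\overline{\nabla(E)}\cong\Hom_\CC(U(\fp_+),E)$ is coinduced from the $\fg_0$-module $E$ to the central extension of $\fg$ defined by our cocycle. Then the $\fg$-module $\Hom_\CC(X,\overline{\nabla(E)})$ is coinduced from the $\fg_0$-module $\Hom_\CC(X,E)$, and Shapiro's lemma applies.
\end{proof}

\begin{prop}\label{prop:free_case}
Suppose that $X_1,\ldots,X_n$ are free.
\begin{enumerate}
\item $Y=X_1\tens\cdots\tens X_n$ is free, and its rank is the product $\rho$ of the ranks of the $X_i$. The map \eqref{eqn:deg0} is bijective for every $W=\nabla(E)$.
\item For cofree $\nabla(J)$ and $k>0$, we have $\varinjlim_{E\subseteq J}\cI^k(X;\nabla(E))=0$.
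\end{enumerate}
\end{prop}
\begin{proof}
For $d\geq2$, let $U(\fn)_{\geq d}$ be the ideal spanned by the elements of weight at least $d$, and let $\nu_d$ be its codimension. Let $\fa_d\subseteq U(\fg_2)$ be spanned by the products $f_1\cdots f_l$ with $f_i\in\fg_{m_i}$, $m_i\geq2$, and $\sum m_i\geq d$. The filtered isomorphism $\fg_2/\fg_d\cong\fn/\fq_d$ gives $U(\fg_2)/\fa_d\cong U(\fn)/U(\fn)_{\geq d}$. Set
\[
X[d]=X/\fa_dX,\qquad Y[d]=Y/U(\fn)_{\geq d}Y.
\]
These are $\fq$-modules killed by $U(\fn)_{\geq d}$. Lemma \ref{lem:global_free} gives $\dim X[d]=\rho\nu_d$. The space $Y[d]$ is also finite dimensional, since Lemma \ref{lem:free} shows that objects of $\cO_c$ are finitely generated over $U(\fn)$.

Suppose $E$ is killed by $U(\fn)_{\geq d}$. By \eqref{eqn:nabla} and Lemma \ref{lem:Shapiro}, the map \eqref{eqn:deg0} for $W=\nabla(E)$ is a natural injection
\[
\Hom_\fq(Y[d],E)\longrightarrow\Hom_\fq(X[d],E).
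\]
It is therefore induced by a surjection $\phi_d:X[d]\to Y[d]$. Every finite-dimensional $E$ is killed by some $U(\fn)_{\geq d}$, so the last assertion of (1) says that all $\phi_d$ are bijective.

For $n=2$, they are bijective by Section \ref{subsec:higher}. The case $d=2$ gives $\dim Y/\fn Y=\rho$, so $Y$ is a quotient of a graded free $U(\fn)$-module of rank $\rho$. Since $\dim Y[d]=\rho\nu_d$, the quotient map is injective modulo $U(\fn)_{\geq d}$ for every $d$, and hence it is injective. Thus $Y$ is free of rank $\rho$ for $n=2$, and by induction for all $n$. Now for any $n$, $\phi_d$ is a surjection between spaces of the same dimension. This proves (1).

For (2), let $E\subseteq J$ be killed by $\fq_m$, where $m\geq2$. By Lemma \ref{lem:global_free}, $X$ is free over $U(\fg_m)$. So Lemma \ref{lem:Shapiro} and the Hochschild--Serre spectral sequence give
\[
\cI^k(X;\nabla(E))\cong\Ext^k_{U(\fb_m)}(X/\fg_mX,E),
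\]
naturally in the $\fb_m$-module $E$. The module $X/\fg_mX$ is finitely generated over the Noetherian algebra $U(\fb_m)$. Hence the direct limit of the right side over $E\subseteq J^{\fq_m}$ is $\Ext^k_{U(\fb_m)}(X/\fg_mX,J^{\fq_m})$, which vanishes by Lemma \ref{lem:injective}.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{thm:comparison}
Let $X_1,\ldots,X_n$ lie in $\cO_c$. Assume that all $X_i$ are free, or that $n=1$, or that $V_c$ is simple. Then \eqref{eqn:deg0} extends to natural isomorphisms
\[
\Ext^k(X_1\tens\cdots\tens X_n,W)\cong\cI^k(X_1,\ldots,X_n;W)
\]
for all modules $W$ and all $k\geq0$.
\end{thm}
\begin{proof}
Fix a cofree $\nabla(J)$, and set
\[
G(X)=\Hom(Y,\nabla(J)),\qquad T^k(X)=\varinjlim_{E\subseteq J}\cI^k(X;\nabla(E)).
\]
Then \eqref{eqn:deg0} gives a natural injection $G\to T^0$. We claim that it is bijective and that $T^k(X)=0$ for $k>0$. If all $X_i$ are free, this is Proposition \ref{prop:free_case}.

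In the other two cases, $Y$ is an exact functor of each $X_i$. This is clear for $n=1$. If $V_c$ is simple, it follows from the theorem of \cite{McR} that $\cO_c$ is then rigid. (By Lemma \ref{lem:free}, that theorem is needed only for $t=-p/q$ with $p,q\geq2$.) By Proposition \ref{prop:ext}(3), $G$ is exact in each variable.

We induct on the number of non-free $X_i$. Fix all variables but one, and assume the claim whenever the remaining variable is free. For irreducible $L$ in $\cO_c$, Lemma \ref{lem:free} provides an exact sequence
\[
0\longrightarrow Z\longrightarrow K\longrightarrow L\longrightarrow0
\]
in $\cO_c$ with $K$ free. Since $G(K)=T^0(K)$ and $G(Z)\subseteq T^0(Z)$,
\[
T^0(L)=\Ker\big(T^0(K)\to T^0(Z)\big)=\Ker\big(G(K)\to G(Z)\big)=G(L).
\]
As $G$ is exact and $T^0$ is left exact, induction on length gives $G=T^0$ on $\cO_c$. In particular, $T^0$ is exact, so $T^1(L)$ embeds in $T^1(K)=0$. Thus $T^1$ vanishes on irreducible modules, and hence on $\cO_c$. For $k\geq1$, we have $T^{k+1}(L)\cong T^k(Z)$, so induction on $k$ completes the proof of the claim.

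Now let $W$ lie in $\cN_c'$, and embed it in $\nabla(E)\subseteq\nabla(J)$. By the claim, any $\Phi\in\cI^0(X;W)$ equals $\overline f\circ\Phi_\tens$ for some $f:Y\to\nabla(E_1)$, where $E\subseteq E_1\subseteq J$. The image of $f$ lies in $W$, because the components of the values of $\Phi_\tens$ span $Y$. Thus \eqref{eqn:deg0} is bijective on $\cN_c'$. The claim also shows that $\cI^\bullet(X;\bullet)$ is effaceable on $\cN_c'$, and Proposition \ref{prop:ext}(2) and (3) show the same for $\Ext^\bullet(Y,\bullet)$. So Lemma \ref{lem:efface} proves the theorem for $W$ in $\cN_c'$.

Finally, let $W$ be any module. Lie algebra homology commutes with directed unions, so $\cI^k(X;W)=\varprojlim\cI^k(X;N')$, where $N$ runs over the finitely generated submodules of $W'$. The theorem now follows from Proposition \ref{prop:ext}(4).
\end{proof}

\subsection{The central charges $c_{p,q}$}\label{subsec:cpq}

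We now assume that $V_c$ is not simple. First we show that \eqref{eqn:main} fails, which finishes the proof of Theorem \ref{thm:all_c}(1).

\begin{prop}
Let $\cJ$ be the maximal ideal of $V_c$. Then $\cJ\tens\cL_0=0$, but $\cI^1(\cJ,\cL_0;V_c')\neq0$.
\end{prop}
\begin{proof}
By right exactness, $\cL_0\tens\cJ$ is the cokernel of the map $\cJ\tens\cJ\to V_c\tens\cJ\cong\cJ$ induced by the vertex operator. This map is non-zero, since the associated graded algebra of $V_c$ for the PBW filtration is a polynomial ring. As $\cJ$ is irreducible, the map is surjective. Hence $\cJ\tens\cL_0\cong\cL_0\tens\cJ=0$.

The module $V_c$ is induced from the trivial module for $\bigoplus_{j\geq-1}\CC L_j$. So the argument of Lemma \ref{lem:Shapiro} gives
\[
\cI^k(X_1,X_2;V_c')\cong H_k(\fg_{-1};X_1\otimes X_2)^*.
\]
Here $\fg_{-1}$ is the Lie algebra of vector fields on $\mathbb P^1\setminus\{z_1,z_2\}$. A M\"obius transformation moves these two points to $0$ and $\infty$, and the resulting changes of local coordinates are implemented on $X_1$ and $X_2$ by operators $e^{aL_0}e^{bL_1}$. Thus $\cI^k(X_1,X_2;V_c')\cong\cI^k(X_1;X_2')$. By the case $n=1$ of Theorem \ref{thm:comparison},
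\[
\cI^1(\cJ,\cL_0;V_c')\cong\Ext^1(\cJ,\cL_0).
\]
This space is non-zero because $0\to\cL_0\to V_c'\to\cJ\to0$ does not split.
\end{proof}

To correct the formula, we need resolutions by free modules.

\begin{lem}\label{lem:enough}
Every module $M$ in $\cO_c$ is a quotient of a free module.
\end{lem}
\begin{proof}
Let $P$ have a finite Verma filtration, and let $S\subseteq H_c$ be finite. We claim that $P$ has a submodule $Q$ such that $P/Q$ is free and $Q$ has a finite Verma filtration with all lowest weights outside $S$. We induct on the length of the filtration of $P$, whose first step we denote by $\cV_h\subseteq P$.

If $h\notin H_c$, set $Q_1=\cV_h$. Otherwise, use (V2) to choose a proper Verma submodule $Q_1\subseteq\cV_h$ with lowest weight outside $S$. In both cases $K=\cV_h/Q_1$ is free. Apply the inductive hypothesis to $P/\cV_h$ and $S\cup S(K)$ to get $Q_2\subseteq P/\cV_h$. By Lemma \ref{lem:finite_set}, $\Ext^1(Q_2,K)=0$, so $Q_2$ lifts isomorphically to a submodule of $P/Q_1$. Let $Q$ be the preimage of this lift in $P$. Then $Q$ is an extension of $Q_2$ by $Q_1$, and $P/Q$ is an extension of $(P/\cV_h)/Q_2$ by $K$. This proves the claim.

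Now take a surjection $P=\Delta(F)\to M$ and $S=S(M)$. Then $\Hom(Q,M)=0$, so the surjection factors through $P/Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all_c}(2)]
Lemma \ref{lem:enough} provides free resolutions $K_i^\bullet\to X_i$. Let $W\to I^\bullet$ be an injective resolution in $\Ind(\cO_c)$. The hyper-Ext groups in the theorem are the cohomology groups of the total complex of $\Hom(K_1^\bullet\tens\cdots\tens K_n^\bullet,I^\bullet)$.

Extend $C^\bullet(X;\bullet)$ from $\cO_c$ to $\Ind(\cO_c)$ by direct limits; it remains exact in every variable. Consider the maps of total complexes
\[
C^\bullet(X;W)\longrightarrow C^\bullet(K_1^\bullet,\ldots,K_n^\bullet;I^\bullet)\longleftarrow\Hom(K_1^\bullet\tens\cdots\tens K_n^\bullet,I^\bullet),
\]
in which all gradings are non-negative. The first is a quasi-isomorphism by exactness. For free $K_i$ and injective $I$, Theorems \ref{thm:full} and \ref{thm:comparison} show that the cohomology of $C^\bullet(K_1,\ldots,K_n;I)$ is $\Hom(K_1\tens\cdots\tens K_n,I)$, in degree $0$. So the second map is a quasi-isomorphism as well.
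\end{proof}

\section{Homological dimension and duality}\label{sec:duality}

We now compute extensions between irreducible modules and prove the duality in Theorem \ref{thm:main}(1).

\subsection{Extensions between irreducible modules}

\begin{prop}\label{prop:simples}
In the situation of {\rm(V3)}, let $h\in H_c$. For all $a\in\CC$,
\begin{equation}\label{eqn:Verma_simple}
\ee(\cV_a,\cL_h)=(1+u)(\delta_{a,h}+u\,\delta_{a,h^+}).
\end{equation}
For $a\in H_c$, we have
\[
\ee(\cL_a,\cL_h)=\begin{cases}
1+u^3+\varepsilon_h(u+u^2)&\text{if }a=h,\\
u+u^2&\text{if }a=h^+\text{ or }a^+=h,\\
0&\text{otherwise},
\end{cases}
\]
where $\varepsilon_h\in\{0,1\}$ and $\varepsilon_0=0$.
\end{prop}
\begin{proof}
Formula \eqref{eqn:Verma_simple} follows from \eqref{eqn:Verma} and the sequence $0\to\cL_h\to\cV_h'\to\cV_{h^+}'\to0$. Next, apply $\Ext^\bullet(\bullet,\cL_h)$ to $0\to\cV_{a^+}\to\cV_a\to\cL_a\to0$. If $a\neq h$, at most one of the two Verma modules contributes, and we get the last two cases. If $a=h$, the only possibly non-zero map between their contributions is the map of one-dimensional spaces
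\[
\Ext^1(\cV_h,\cL_h)\longrightarrow\Ext^1(\cV_{h^+},\cL_h).
\]
This gives the first case, with $\varepsilon_h$ the dimension of the kernel.

Finally, $\cL_0=V_c$ has no vectors of weight $1$. So a vector $v$ of weight $0$ in a self-extension satisfies $L_{-1}v=0$ and $2L_0v=L_1L_{-1}v=0$. A lift of the vacuum therefore splits the extension, and $\varepsilon_0=0$.
\end{proof}

\begin{rem}
For $t\notin\QQ$, we get $\Ext^3(V_c,V_c)\cong\CC$ although $\cO_c$ is semisimple. So the conclusion of Theorem \ref{thm:full} fails at these central charges.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:all_c}(3)]
In the situation of (V3), Proposition \ref{prop:simples} shows that $\Ext^k$ vanishes on $\cO_c$ for $k>3$. By Theorem \ref{thm:comparison}, so does $\cI^k$.

Now let $t=\pm p/q$ with $p,q\geq2$ coprime. By the case $n=1$ of Theorem \ref{thm:comparison}, it suffices to find non-zero Ext groups of arbitrarily large degree between objects of $\cO_c$. If $\cV_b$ occurs in the $j$th term of a resolution of $L$ as in (V4), then \eqref{eqn:Verma} gives $\ee(L,\cV_b')=u^j(1+u)$.

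For $t>0$, take $L=\cL_0$ and any $j$. Since $\cV_b'$ is a union of objects of $\cO_c$, Proposition \ref{prop:ext}(2) gives one such object $W$ with $\Ext^j(L,W)\neq0$. For $t<0$, take $L=\cL_h$ as in (V4). Then $\Ext^{j+1}(L,\cV_0')=0$ and $\Ext^{j+1}(L,\cV_1')\neq0$. The sequence $0\to V_c\to\cV_0'\to\cV_1'\to0$ now shows that $\Ext^{j+2}(L,V_c)\neq0$.
\end{proof}

\subsection{Calabi--Yau duality}

For the rest of the paper, $t=p>1$ is an integer. By Theorem \ref{thm:full}, we may compute Ext groups and Yoneda products inside $\cO_c$. Since $\cO_c$ is rigid, the functors $\bullet\tens M$ and $\bullet\tens M'$ are exact and adjoint on both sides. Hence
\begin{equation}\label{eqn:adjoint}
\Ext^k(M,W)\cong\Ext^k(V_c,W\tens M'),\qquad\Ext^k(W,M)\cong\Ext^k(W\tens M',V_c).
\end{equation}
By Proposition \ref{prop:simples}, only two irreducible modules in $\cO_c$ have non-zero Ext groups with $V_c$, in either order:
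\begin{equation}\label{eqn:vacuum}
\ee(V_c,V_c)=1+u^3,\qquad\ee(\cL_{2,p-1},V_c)=\ee(V_c,\cL_{2,p-1})=u+u^2.
\end{equation}
For the module $\cK=\cV_{1,1}/\cV_{3,1}$, formula \eqref{eqn:Verma_simple} gives
\begin{equation}\label{eqn:K}
\ee(\cK,V_c)=1+u.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The first assertion is Theorem \ref{thm:full}. Let $i:V_c\to M\tens M'$ and $e:M\tens M'\to V_c$ be the coevaluation and evaluation given by the ribbon structure. The isomorphisms \eqref{eqn:adjoint} send $\alpha\in\Ext^k(M,W)$ to $(\alpha\tens\mathrm{Id})\circ i$ and $\beta\in\Ext^{3-k}(W,M)$ to $e\circ(\beta\tens\mathrm{Id})$. The product of these two images is the trace of $\beta\alpha$. So we may assume $M=V_c$, and we must show that
\[
\Ext^k(V_c,W)\longrightarrow\Ext^{3-k}(W,V_c)^*
\]
is bijective. Connecting homomorphisms are Yoneda products, so these maps commute with them up to sign. By the five lemma, we may assume that $W$ is irreducible. By \eqref{eqn:vacuum}, the case $W=V_c$ is clear, and only $W=\cL_{2,p-1}$ with $k=1,2$ remains.

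Let $\alpha\in\Ext^1(V_c,\cL_{2,p-1})$ be the class of $0\to\cL_{2,p-1}\to\cK\to V_c\to0$. The product with $\alpha$ is, up to sign, the first map in the exact sequence
\[
\Ext^2(\cL_{2,p-1},V_c)\longrightarrow\Ext^3(V_c,V_c)\longrightarrow\Ext^3(\cK,V_c).
\]
The last term vanishes by \eqref{eqn:K}. So for $k=1$ we have a non-zero pairing of one-dimensional spaces. The contragredient functor is an exact anti-equivalence of $\cO_c$ that fixes irreducible modules, and applying it gives the case $k=2$.
\end{proof}

\begin{rem}
Combining the duality with \eqref{eqn:main} and taking contragredients yields Poincar\'e duality for higher intertwining maps. For all modules in $\cO_c$,
\[
\cI^k(X_1,\ldots,X_n;W)^*\cong\cI^{3-k}(X_1',\ldots,X_n';W').
\]
\end{rem}

\section{Projective resolutions and higher fusion rules}\label{sec:formulas}

In this section, we compute the Ext groups of all summands in \eqref{eqn:MY} and finish the proof of Theorem \ref{thm:main}.

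\begin{prop}\label{prop:vacuum}
Let $Y$ be a finite direct sum of modules $\cL_{r,s}$ and $\cP_{r,s}$, and let $m(Z)$ be the multiplicity of $Z$ as a direct summand of $Y$. Then
\[
\ee(Y,V_c)=\big(m(\cL_{1,1})+m(\cP_{1,1})\big)(1+u^3)+\big(m(\cL_{2,p-1})+m(\cP_{3,1})\big)(u+u^2).
\]
\end{prop}
\begin{proof}
For irreducible $Y$, this is \eqref{eqn:vacuum}. By Theorem \ref{thm:MY}(2), the only modules $\cP_{r,s}$ having $V_c$ or $\cL_{2,p-1}$ as a composition factor are $\cP_{1,1}$, $\cP_{2,p-1}$, and $\cP_{3,1}$. All others contribute $0$.

The module $\cP_{3,1}$ has one factor $\cL_{2,p-1}$ and no factor $V_c$, so $\ee(\cP_{3,1},V_c)=u+u^2$. Next, $\cP_{2,p-1}\cong\cL_{2,p}\tens\cL_{1,2}$ by \eqref{eqn:MY}. So \eqref{eqn:adjoint} and Proposition \ref{prop:simples} give
\[
\ee(\cP_{2,p-1},V_c)=\ee(\cL_{2,p},\cL_{1,2})=0.
\]
Finally, $0\to V_c\to\cP_{1,1}\to\cK\to0$ does not split, so the connecting map $\Hom(V_c,V_c)\to\Ext^1(\cK,V_c)$ is non-zero. Then \eqref{eqn:vacuum} and \eqref{eqn:K} give $\ee(\cP_{1,1},V_c)=1+u^3$.
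\end{proof}

By Theorem \ref{thm:MY}(3), this proposition applies to any tensor product of irreducible modules. Together with \eqref{eqn:main} and \eqref{eqn:adjoint}, it determines the homology of $\fg$ for any number of irreducible modules in $\cO_c$.

\begin{prop}\label{prop:table}
Let $j,r\geq1$ and $1\leq s\leq p$. Then
\begin{align}
\ee(\cL_{j,\ell},\cL_{r,s})&=\delta_{j,r}\delta_{\ell,s}(1+u^3)+N^j_{r,2}\,\delta_{\ell,p-s}(u+u^2)&&\text{for }1\leq\ell<p,\label{eqn:LL}\\
\ee(\cP_{j,\ell},\cL_{r,s})&=\delta_{j,r}\delta_{\ell,s}(1+u^3)+N^j_{r,3}\,\delta_{\ell,s}(u+u^2)&&\text{for }1\leq\ell\leq p.\label{eqn:PL}
\end{align}
\end{prop}
\begin{proof}
Formula \eqref{eqn:LL} follows from Proposition \ref{prop:simples} once we know that $\Ext^1(\cL_{j,\ell},\cL_{j,\ell})=0$. By \eqref{eqn:adjoint} and Proposition \ref{prop:vacuum}, the dimension of this space is the total multiplicity of $\cL_{2,p-1}$ and $\cP_{3,1}$ as summands of $\cL_{j,\ell}\tens\cL_{j,\ell}$. It is zero because $N^2_{j,j}=0$ and, for $\ell<p$, $B^1_{\ell,\ell}=0$.

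For \eqref{eqn:PL}, the module $Y=\cP_{j,\ell}\tens\cL_{r,s}$ is a direct sum of modules $\cP_{a,b}$, with $m(\cP_{a,b})=\dim\Hom(Y,\cL_{a,b})$. So rigidity and Proposition \ref{prop:vacuum} give
\[
\ee(\cP_{j,\ell},\cL_{r,s})=(1+u^3)\dim\Hom(\cP_{j,\ell},\cL_{r,s})+(u+u^2)\dim\Hom(\cP_{j,\ell},\cL_{3,1}\tens\cL_{r,s}).
\]
Since $\cL_{3,1}\tens\cL_{r,s}\cong\bigoplus_aN^a_{r,3}\cdot\cL_{a,s}$, this proves \eqref{eqn:PL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
The contragredient functor identifies the category of pro-objects of $\cO_c$ with the opposite of the locally finite Grothendieck category $\Ind(\cO_c)$. So each $M$ in $\cO_c$ has a minimal projective resolution there. Its $k$th term is a product of projective covers of irreducible modules, in which $\widehat\cP_{r,s}$ has multiplicity $\dim\Ext^k_{\cO_c}(M,\cL_{r,s})$. Part (2) now follows from Theorem \ref{thm:full}, Proposition \ref{prop:table}, and the symmetry $N^j_{r,d}=N^r_{j,d}$.

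In part (3), the isomorphism \eqref{eqn:main} is Theorem \ref{thm:comparison}. Combining it with \eqref{eqn:MY} and Proposition \ref{prop:table}, and using $A^0_{s,s'}=A^p_{s,s'}=0$, we get
\begin{align*}
\sum_k\dim\cI^k(\cL_{r,s},\cL_{r',s'};\cL_{r'',s''})\,u^k
&=N^{r''}_{r,r'}\big(A^{s''}_{s,s'}+B^{s''}_{s,s'}\big)(1+u^3)\\
&\quad+\sum_jN^j_{r,r'}\big(A^{p-s''}_{s,s'}N^j_{r'',2}+B^{s''}_{s,s'}N^j_{r'',3}\big)(u+u^2).
\end{align*}
By the Clebsch--Gordan rule, $\sum_jN^j_{r,r'}N^j_{r'',d}=\mu_d$, and in particular $N^{r''}_{r,r'}=\mu_1$. This is the stated formula.
\end{proof}

\begin{rem}
Higher fusion rules can be non-zero where the ordinary fusion rule vanishes. For example, when $p\geq3$ there is no non-zero intertwining operator of type $\binom{\cL_{2,p-1}}{\cL_{1,2}\,\cL_{1,2}}$, but the corresponding spaces of intertwining maps of degrees $1$ and $2$ are one dimensional.
\end{rem}

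\begin{thebibliography}{CJORY}

\bibitem[BD]{BD} A. Beilinson and V. Drinfeld, \textit{Chiral Algebras}, Amer. Math. Soc. Colloq. Publ. \textbf{51}, Amer. Math. Soc., Providence, RI, 2004.

\bibitem[BNW]{BNW} B. Boe, D. Nakano and E. Wiesner, Category $\mathcal O$ for the Virasoro algebra: cohomology and Koszulity, \textit{Pacific J. Math.} \textbf{234} (2008), 1--21.

\bibitem[Bu]{Bu} D. Buchsbaum, Satellites and universal functors, \textit{Ann. of Math. (2)} \textbf{71} (1960), 199--209.

\bibitem[CJORY]{CJORY} T. Creutzig, C. Jiang, F. Orosz Hunziker, D. Ridout and J. Yang, Tensor categories arising from the Virasoro algebra, \textit{Adv. Math.} \textbf{380} (2021), 107601.

\bibitem[Do]{Do} S. Donkin, On the Hopf algebra dual of an enveloping algebra, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{91} (1982), 215--224.

\bibitem[EH]{EH} J. van Ekeren and R. Heluani, Chiral homology of elliptic curves and the Zhu algebra, \textit{Comm. Math. Phys.} \textbf{386} (2021), 495--550.

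\bibitem[FF1]{FF1} B. Feigin and D. Fuchs, Cohomology of some nilpotent subalgebras of the Virasoro and Kac--Moody Lie algebras, \textit{J. Geom. Phys.} \textbf{5} (1988), 209--235.

\bibitem[FF2]{FF2} B. Feigin and D. Fuchs, Representations of the Virasoro algebra, \textit{Representation of Lie Groups and Related Topics}, 465--554, Gordon and Breach, New York, 1990.

\bibitem[GN]{GN} T. Gannon and C. Negron, Quantum $SL(2)$ and logarithmic vertex operator algebras at $(p,1)$-central charge, \textit{J. Eur. Math. Soc.} (2024), DOI: 10.4171/JEMS/1489.

\bibitem[GK]{GK} M. Gorelik and V. Kac, On complete reducibility for infinite-dimensional Lie algebras, \textit{Adv. Math.} \textbf{226} (2011), 1911--1972.

\bibitem[Hu]{Hu} Y.-Z. Huang, Differential equations and intertwining operators, \textit{Commun. Contemp. Math.} \textbf{7} (2005), 375--400.

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory for generalized modules for a conformal vertex algebra, Part I in \textit{Conformal Field Theories and Tensor Categories}, 169--248, Springer, Heidelberg, 2014; Parts II--VIII, arXiv:1012.4196, 1012.4197, 1012.4198, 1012.4199, 1012.4202, 1110.1929, 1110.1931.

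\bibitem[IK]{IK} K. Iohara and Y. Koga, \textit{Representation Theory of the Virasoro Algebra}, Springer, London, 2011.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, Tensor structures arising from affine Lie algebras, I and II, \textit{J. Amer. Math. Soc.} \textbf{6} (1993), 905--947 and 949--1011.

\bibitem[LMSS]{LMSS} S. Lentner, S. Mierach, C. Schweigert and Y. Sommerh\"auser, \textit{Hochschild Cohomology, Modular Tensor Categories, and Mapping Class Groups I}, SpringerBriefs in Mathematical Physics, Springer, 2023.

\bibitem[McR]{McR} R. McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.

\bibitem[MS]{MS} R. McRae and V. Sopin, Fusion and (non)-rigidity of Virasoro Kac modules in logarithmic minimal models at $(p,q)$-central charge, arXiv:2302.08907.

\bibitem[MY1]{MY1} R. McRae and J. Yang, Structure of Virasoro tensor categories at central charge $13-6p-6p^{-1}$ for integers $p>1$, \textit{Trans. Amer. Math. Soc.} \textbf{378} (2025); arXiv:2011.02170.

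\bibitem[MY2]{MY2} R. McRae and J. Yang, An $\mathfrak{sl}_2$-type tensor category for the Virasoro algebra at central charge $25$ and applications, \textit{Math. Z.} \textbf{303} (2023); arXiv:2202.07351.

\bibitem[Miy]{Miy} M. Miyamoto, $C_1$-cofiniteness and fusion products of vertex operator algebras, \textit{Conformal Field Theories and Tensor Categories}, 271--279, Springer, Heidelberg, 2014.

\bibitem[Na]{Na} W. Nahm, Quasi-rational fusion products, \textit{Internat. J. Modern Phys. B} \textbf{8} (1994), 3693--3702.

\end{thebibliography}
\end{document}
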